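\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dO}{\mathrm{d}_\Omega}
\newcommand{\Haus}{\mathcal{H}^{n-1}}

\numberwithin{equation}{section}

\title{A short proof of weighted heat trace asymptotics\\ on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-3em}

\begin{abstract}
We give a short proof of Kersten's small-time asymptotics for the Dirichlet heat trace of a bounded Lipschitz domain, weighted by a power $\alpha$ of the distance to the boundary. The proof applies dominated convergence in graph coordinates. Near the boundary, the dominating function comes from a single competitor in Dirichlet's principle. No Hardy inequality is used, and as a result the asymptotics hold for every $\alpha>-3$. This range is optimal on every bounded Lipschitz domain.
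\end{abstract}

\tableofcontents

\section{Introduction}

Kersten \cite{Kersten} recently determined the small-time behavior of the diagonal Dirichlet heat kernel of a Lipschitz domain, integrated against a weight that vanishes or blows up at the boundary. Our aim is to prove his theorem by a much shorter argument, which also removes its restriction on the exponent of the weight.

Throughout, $n\geq2$ and $\Omega\subset\R^n$ is a nonempty bounded open set with Lipschitz boundary. Thus, near each boundary point and after a rigid motion, $\Omega$ is the region above the graph of a Lipschitz function. We write $-\Delta$ for the Dirichlet Laplacian, whose form domain is $H_0^1(\Omega)$, and $p_\Omega(x,y;t)$ for the integral kernel of $e^{t\Delta}$. Set
\[
 \dO(x)=\operatorname{dist}(x,\Omega^c)\qquad\text{and}\qquad q_t(x)=(4\pi t)^{n/2}p_\Omega(x,x;t).
\]
For a function $g$ and an exponent $\alpha\in\R$, the weighted heat trace is
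\[
 Z_{g,\alpha}(t)=\int_\Omega g(x)\,\dO(x)^\alpha\, q_t(x)\dd x .
\]
We prove the following result.

\begin{theorem}\label{thm:main}
Let $g\colon\overline\Omega\to\R$ be a Borel function that is integrable on $\Omega$, bounded near $\partial\Omega$, and continuous at $\Haus$-almost every point of $\partial\Omega$. Let $\alpha>-3$. Then the integral $Z_{g,\alpha}(t)$ converges absolutely for every $t>0$ and, as $t\to0$,
\[
Z_{g,\alpha}(t)=
\begin{cases}
\displaystyle \int_\Omega g\,\dO^\alpha\dd x-\frac{t^{\frac{1+\alpha}{2}}}{2}\,\Gamma\Big(\frac{1+\alpha}{2}\Big)\int_{\partial\Omega}g\dd\Haus+o\big(t^{\frac{1+\alpha}{2}}\big), & \alpha>-1,\\[1.2em]
\displaystyle -\frac{\log t}{2}\int_{\partial\Omega}g\dd\Haus+o\big(|\log t|\big), & \alpha=-1,\\[1.2em]
\displaystyle -\frac{t^{\frac{1+\alpha}{2}}}{2}\,\Gamma\Big(\frac{1+\alpha}{2}\Big)\int_{\partial\Omega}g\dd\Haus+o\big(t^{\frac{1+\alpha}{2}}\big), & \alpha<-1.
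\end{cases}
\]
\end{theorem}

The next remarks place the theorem among earlier results.

\begin{remark}
These formulas are due to Kersten \cite[Theorem 1.1]{Kersten}. He proves them for $g\in L^\infty$ continuous in a neighborhood of $\partial\Omega$ and
\[
 \alpha>\max\big(-2-2/c_w,\,-3\big),
\]
where $c_w$ is the weak Hardy constant of $\Omega$. Such a function $g$ is Borel after a change on a null set away from the boundary, so Theorem \ref{thm:main} contains his theorem. Our range of exponents is strictly larger whenever $c_w>2$. This happens, for instance, for a planar sector with angle close to $2\pi$; see \cite{DaviesHardy}.
\end{remark}

\begin{remark}
Our assumption on $g$ also covers the integrable weights of \cite[Corollary 1.7]{Kersten} and the indicator functions of \cite[Theorem 1.8]{Kersten}. The applications to Riesz means and to convergence of measures in \cite[Corollaries 1.10 and 1.13]{Kersten} use only the conclusion of the theorem, so they too extend to all $\alpha>-3$.
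\end{remark}

\begin{remark}
The unweighted case $g=1$, $\alpha=0$ was settled by Brossard and Carmona \cite{BC} for $C^1$ boundaries and by Brown \cite{Brown} for Lipschitz boundaries. Complete expansions for singular weights and smooth boundaries were found by van den Berg, Gilkey, Kirsten and Seeley \cite{BGKS}. On rough domains, Davies \cite{DaviesSharp} and van den Berg \cite{vdBHardy} derived integral upper bounds for the heat kernel near the boundary from Hardy's inequality. Kersten adapts the argument of \cite{vdBHardy}, and this is how $c_w$ enters his theorem.
\end{remark}

The bound on $\alpha$ cannot be lowered for any $\Omega$. The proof of Theorem \ref{thm:main} does not use this fact.

\begin{proposition}\label{prop:sharp}
If $\alpha\leq-3$, then $Z_{1,\alpha}(t)=\infty$ for every $t>0$.
\end{proposition}

To prove Theorem \ref{thm:main}, we write a point near the boundary as $(y,\varphi(y)+s\sqrt t)$, where $\varphi$ is the function whose graph is the boundary. In these coordinates $q_t$ has three properties.
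\begin{itemize}
\item For large $s$, the difference $1-q_t$ is $O(e^{-cs^2})$.
\item For fixed $s$ and almost every $y$, the value of $q_t$ converges to that for the tangent half-space.
\item For small $s$, the integral of $q_t$ over $y$ is $O(s^2)$, uniformly in $t$.
\end{itemize}
The theorem then follows by dominated convergence. The first two properties can be read off from the Brownian bridge formula for $q_t$. The third, Proposition \ref{prop:decay}, is the main point. Quadratic decay fails pointwise at a reentrant corner, but it holds on average over translates of the graph.

The only earlier proof of the weighted asymptotics on Lipschitz domains that we know is the one in \cite{Kersten}. It uses Brown's good sets and sawtooth regions, a bound from \cite{FL} for the measure of the remaining bad set, results on localized Minkowski contents, and weighted parabolic estimates based on Hardy's inequality. The resulting bounds on four regions are combined through an iterated limit in five parameters. None of these steps is needed here.

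\begin{remark}
Several of our ingredients have earlier sources. Comparison with tangent half-spaces underlies \cite{BC,Brown,Kersten}. Lemma \ref{lem:blowup} is a pointwise form of the principle behind first-order formulas for the volume of an erosion by a small compact set; see Kiderlen and Rataj \cite{KR}. Inequality \eqref{eq:vdB} is van den Berg's \cite{vdBHardy} and is also used in \cite{Kersten}. We borrow the idea of comparing a minimizer with a local translate of itself from the work of Savar\'e \cite{Savare} and Savar\'e and Schimperna \cite{SS} on elliptic equations in Lipschitz domains. The estimate it gives is a relative of Dahlberg's theorem \cite{Dahlberg} that the Poisson kernel of such a domain is square integrable. We prove everything that we use from this list.
\end{remark}

\subsection{Notation}
Points of $\R^n$ are written $x=(x',x_n)$, and $e_1,\dots,e_n$ is the standard basis. The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. Lebesgue measure is $|\cdot|$ and surface measure is $\Haus$. The symbol $\one\{\cdots\}$ equals $1$ if the enclosed statement holds and $0$ otherwise. Functions in $H_0^1(\Omega)$ are extended by zero to $\R^n$. The constant implied by $\lesssim$ may depend on $\Omega$, $g$, $\alpha$ and the local coordinates, but never on $t$, $r$, $s$ or $y$.

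\subsection{Structure of the paper}
Section \ref{sec:geometry} sets up the graph coordinates and describes the boundary at a point of differentiability. Section \ref{sec:kernel} establishes the three properties of $q_t$. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:proofs}.

\section{Local geometry of Lipschitz sets}\label{sec:geometry}

\subsection{Construction of boundary boxes}
Fix a point of $\partial\Omega$. After a rigid motion it is the origin, and for all small $\rho\in(0,1]$ we have
\begin{equation}\label{eq:graph}
 \Omega\cap B_{3\rho}=\{x\in B_{3\rho}\mid x_n>\varphi(x')\},
\end{equation}
where $\varphi\colon\R^{n-1}\to\R$ is $L$-Lipschitz and $\varphi(0)=0$. The map
\[
 X(y,r)=(y,\varphi(y)+r),\qquad y\in\R^{n-1},\ r\in\R,
\]
is a homeomorphism of $\R^n$ that preserves Lebesgue measure. Choose an open ball $D\subset\R^{n-1}$ about $0$ and a number $R\in(0,\rho/4]$ such that
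\[
 V=X\big(D\times(-R,R)\big)\subset B_\rho .
\]
We call $V$ a \emph{boundary box}. It is an open neighborhood of the given point, and $V\cap\Omega=X(D\times(0,R))$. Moreover,
\begin{equation}\label{eq:dist}
 \frac{r}{1+L}\leq \dO(X(y,r))\leq r\qquad\text{for } y\in D,\ 0<r<R.
\end{equation}
The upper bound holds because $X(y,0)\in\partial\Omega$. The lower bound holds because $x_n-\varphi(x')$ is $(1+L)$-Lipschitz, and is therefore positive on $B_{r/(1+L)}(X(y,r))\subset B_{3\rho}$.

By Rademacher's theorem, $\varphi$ is differentiable at almost every $y$. At such a point we put
\[
 \kappa(y)=\big(1+|\nabla\varphi(y)|^2\big)^{-1/2},\qquad \nu(y)=\kappa(y)\big(-\nabla\varphi(y),1\big).
\]
Then $\nu$ is the inner unit normal. In the parametrization $y\mapsto X(y,0)$ of $V\cap\partial\Omega$, surface measure is $\kappa(y)^{-1}\dd y$. Until Section \ref{sec:proofs} we work in one fixed boundary box.

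\subsection{Blow-up at points of differentiability}
The following lemma will give the limits of both the distance function and the heat kernel.

\begin{lemma}\label{lem:blowup}
Let $\varphi$ be differentiable at $y\in D$, let $s>0$, and let $E\subset\R^n$ be compact and nonempty. Put $m=\min_{z\in E}z\cdot\nu(y)$. If $m\neq-\kappa(y)s$, then
\[
 \lim_{h\to0^+}\one\{X(y,hs)+hE\subset\Omega\}=\one\{m>-\kappa(y)s\}.
\]
\end{lemma}

\begin{proof}
For small $h$, the set $X(y,hs)+hE$ lies in $B_{3\rho}$. By \eqref{eq:graph}, it then lies in $\Omega$ exactly when
\[
 \min_{z\in E}\Big(s+z_n-\frac{\varphi(y+hz')-\varphi(y)}{h}\Big)>0 .
\]
The difference quotient converges to $\nabla\varphi(y)\cdot z'$ uniformly on $E$. Hence the minimum converges to $s+m/\kappa(y)$, which is not zero.
\end{proof}

Take $s=1$ and $E=\overline{B_a}$, so that $m=-a$. The lemma says that, for small $h$, the inequality $\dO(X(y,h))>ha$ holds if $a<\kappa(y)$ and fails if $a>\kappa(y)$. Therefore
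\begin{equation}\label{eq:distlimit}
 \lim_{r\to0^+}\frac{\dO(X(y,r))}{r}=\kappa(y)\qquad\text{for almost every } y\in D.
\end{equation}

\section{Heat kernel estimates}\label{sec:kernel}

\subsection{Standard facts about the heat kernel}
We use two classical facts, both valid for arbitrary open sets. First, $p_\Omega$ is continuous and symmetric, has the semigroup property, and satisfies
\begin{equation}\label{eq:gauss}
 0\leq p_\Omega(x,y;t)\leq(4\pi t)^{-n/2}e^{-|x-y|^2/(4t)};
\end{equation}
see \cite{DaviesBook}. Second, let $b\colon[0,1]\to\R^n$ be a standard Brownian bridge from $0$ to $0$, and let $K$ be the random compact set $\sqrt2\,b([0,1])$. The Feynman--Kac formula states that
\begin{equation}\label{eq:bridge}
 q_t(x)=\Pr\big(x+\sqrt t\,K\subset\Omega\big)\qquad\text{for } x\in\Omega,\ t>0;
\end{equation}
see \cite[Theorem 3]{Simon} or \cite[Chapter 1]{Sznitman}.

For a unit vector $\nu$, the process $b\cdot\nu$ is a one-dimensional bridge, so the reflection principle gives
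\begin{equation}\label{eq:reflection}
 \Pr\Big(\min_{z\in K}z\cdot\nu\leq-a\Big)=e^{-a^2}\qquad\text{for } a\geq0.
\end{equation}
If $x+\sqrt t\,K\not\subset\Omega$, then some point of $K$ has a coordinate of modulus at least $\dO(x)/\sqrt{nt}$. Applying \eqref{eq:reflection} to the $2n$ vectors $\pm e_j$, we recover the well-known bound
\begin{equation}\label{eq:bulk}
 0\leq1-q_t(x)\leq2n\,e^{-\dO(x)^2/(nt)} .
\end{equation}

\subsection{Convergence to the heat kernel of a half-space}

\begin{corollary}\label{cor:limit}
If $\varphi$ is differentiable at $y\in D$, then for every $s>0$,
\[
 \lim_{t\to0^+}q_t\big(X(y,s\sqrt t)\big)=1-e^{-\kappa(y)^2s^2}.
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:blowup} with $E=K$ and $h=\sqrt t$. By \eqref{eq:reflection}, the excluded case $m=-\kappa(y)s$ has probability zero. Taking expectations, the claim follows from bounded convergence, \eqref{eq:bridge} and \eqref{eq:reflection}.
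\end{proof}

\subsection{Quadratic decay near the boundary}

\begin{proposition}\label{prop:decay}
For all $t>0$ and $0<r<R$,
\[
 \int_D q_t(X(y,r))\dd y\lesssim\frac{r^2}{t}.
\]
\end{proposition}

\begin{proof}
Let $w=(1-t\Delta)^{-1}1\in H_0^1(\Omega)$. We first bound $q_t$ by $w^2$. By \eqref{eq:gauss}, the function $u(x;\tau)=\int_\Omega p_\Omega(x,z;\tau)\dd z$ takes values in $[0,1]$. By the semigroup property, it is then nonincreasing in $\tau$. The resolvent formula
\[
 w(x)=\int_0^\infty e^{-\tau}u(x;\tau t)\dd\tau
\]
shows that $w$ is continuous in $\Omega$ and that $(1-e^{-1/3})\,u(x;t/3)\leq w(x)\leq1$. Write $e^{t\Delta}=(e^{t\Delta/3})^3$ and bound the middle kernel by $(4\pi t/3)^{-n/2}$. This gives
\begin{equation}\label{eq:vdB}
 q_t(x)\leq3^{n/2}\,u(x;t/3)^2,
\end{equation}
and hence $q_t\lesssim w^2$.

Next we estimate the energy of $w$ in the strip $S=X(D\times(0,r))$. Consider the form
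\[
 Q(f_1,f_2)=\int_{\R^n}\big(t\,\nabla f_1\cdot\nabla f_2+f_1f_2\big)\dd x,\qquad Q(f)=Q(f,f).
\]
By the definition of $w$, we have $Q(w,f)=\int f$ for all $f\in H_0^1(\Omega)$. In particular, $Q(w)=\int w\leq|\Omega|$. Fix $\chi\in C_c^\infty(B_{2\rho})$ with $0\leq\chi\leq1$, $\chi=1$ on $B_\rho$ and $|\nabla\chi|\leq2/\rho$, and define
\[
 \Phi(x)=x-r\chi(x)e_n,\qquad v=w\circ\Phi,\qquad \varepsilon=2r/\rho\leq1/2 .
\]
The map $\Phi$ is a diffeomorphism of $\R^n$, and its Jacobian matrix satisfies $\|\Phi'\|\leq1+\varepsilon$ and $|\det\Phi'-1|\leq\varepsilon$. It moves only points of $B_{2\rho}$, and it moves them downwards within $B_{3\rho}$. So $\Phi(\Omega^c)\subset\Omega^c$ by \eqref{eq:graph}. Composition with $\Phi$ therefore preserves $C_c^\infty(\Omega)$, and by density $v\in H_0^1(\Omega)$. Also $\Phi(S)=X(D\times(-r,0))\subset\Omega^c$, so $v$ vanishes on the open set $S$.

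Since $w\geq0$, a change of variables yields
\[
 Q(v)\leq\frac{(1+\varepsilon)^2}{1-\varepsilon}\,Q(w)\leq(1+7\varepsilon)\int w,
 \qquad
 \int v\geq\frac1{1+\varepsilon}\int w\geq(1-\varepsilon)\int w .
\]
Consequently,
\begin{equation}\label{eq:energy}
 t\int_S|\nabla w|^2\dd x\leq Q(v-w)=Q(v)-2\int v+\int w\leq9\varepsilon|\Omega|\lesssim r .
\end{equation}

Finally, $w$ belongs to $H^1(\R^n)$, is continuous in $\Omega$ and vanishes outside $\Omega$. So for almost every $y\in D$, the function $\sigma\mapsto w(X(y,\sigma))$ is absolutely continuous on $[0,r]$ and vanishes at $0$. By the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
 \int_D q_t(X(y,r))\dd y\lesssim\int_D w(X(y,r))^2\dd y\leq r\int_S|\partial_nw|^2\dd x\lesssim\frac{r^2}{t}. \qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cover $\partial\Omega$ by finitely many boundary boxes on which $g$ is bounded. The assertion is linear in $g$. By a partition of unity, we may thus assume either that $g$ vanishes on $\{\dO<\delta\}$ for some $\delta>0$, or that $g$ is bounded and vanishes outside one box $V$.

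In the first case $g\,\dO^\alpha$ is integrable, and \eqref{eq:bulk} gives $Z_{g,\alpha}(t)=\int_\Omega g\,\dO^\alpha\dd x+O(e^{-\delta^2/(nt)})$. As the boundary integral is zero, this implies the assertion for every $\alpha$.

In the second case we define, for $y\in D$ and $0<r<R$,
\begin{gather*}
 G(y,r)=g(X(y,r))\Big(\frac{\dO(X(y,r))}{r}\Big)^{\alpha},\\
 F(r)=\int_DG(y,r)\dd y,\qquad F_t(r)=\int_DG(y,r)\,q_t(X(y,r))\dd y,
\end{gather*}
and we set $F(r)=F_t(r)=0$ for $r\geq R$. By \eqref{eq:dist}, the functions $G$ and $F$ are bounded. Proposition \ref{prop:decay}, \eqref{eq:bulk} and \eqref{eq:dist} give, for all $s,t>0$,
\begin{equation}\label{eq:dominate}
 |F_t(s\sqrt t)|\lesssim\min(1,s^2),\qquad |(F-F_t)(s\sqrt t)|\lesssim e^{-cs^2},
\end{equation}
where $c=n^{-1}(1+L)^{-2}$. Since $X$ preserves measure,
\[
 Z_{g,\alpha}(t)=\int_0^R r^\alpha F_t(r)\dd r\quad(\alpha>-3),\qquad
 \int_\Omega g\,\dO^\alpha\dd x=\int_0^R r^\alpha F(r)\dd r\quad(\alpha>-1).
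\]
The same bounds, applied to $|g|$, show that both integrals over $\Omega$ converge absolutely in the indicated ranges.

Put $\bar g(y)=g(X(y,0))$ and
\[
 I=\int_D\bar g\,\kappa^{-1}\dd y=\int_{\partial\Omega}g\dd\Haus .
\]
By \eqref{eq:distlimit} and the continuity assumption on $g$, we have $G(y,r)\to\bar g(y)\kappa(y)^\alpha$ as $r\to0$, for almost every $y$. Bounded convergence and Corollary \ref{cor:limit} yield, for each $s>0$,
\begin{equation}\label{eq:limits}
 \lim_{r\to0^+}F(r)=\int_D\bar g\,\kappa^\alpha\dd y,\qquad
 \lim_{t\to0^+}F_t(s\sqrt t)=\int_D\bar g\,\kappa^\alpha\big(1-e^{-\kappa^2s^2}\big)\dd y .
\end{equation}
We now substitute $r=s\sqrt t$ and let $t\to0$.

If $\alpha>-1$, then \eqref{eq:limits} and dominated convergence, with the second bound in \eqref{eq:dominate}, give
\begin{align*}
 t^{-\frac{1+\alpha}2}\Big(\int_\Omega g\,\dO^\alpha\dd x-Z_{g,\alpha}(t)\Big)
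 &=\int_0^\infty s^\alpha\,(F-F_t)(s\sqrt t)\dd s\\
 &\longrightarrow\int_D\bar g\int_0^\infty(\kappa s)^\alpha e^{-\kappa^2s^2}\dd s\dd y
 =\frac12\,\Gamma\Big(\frac{1+\alpha}2\Big)I .
\end{align*}

If $-3<\alpha<-1$, then $s^\alpha\min(1,s^2)$ is integrable on $(0,\infty)$. Using the first bound in \eqref{eq:dominate}, we obtain in the same way
\begin{align*}
 t^{-\frac{1+\alpha}2}Z_{g,\alpha}(t)
 &=\int_0^\infty s^\alpha F_t(s\sqrt t)\dd s\\
 &\longrightarrow\int_D\bar g\int_0^\infty(\kappa s)^\alpha\big(1-e^{-\kappa^2s^2}\big)\dd s\dd y
 =-\frac12\,\Gamma\Big(\frac{1+\alpha}2\Big)I .
\end{align*}
The last equality follows by scaling and an integration by parts:
\[
 \int_0^\infty s^\alpha\big(1-e^{-s^2}\big)\dd s=-\frac{2}{1+\alpha}\int_0^\infty s^{\alpha+2}e^{-s^2}\dd s=-\frac12\,\Gamma\Big(\frac{1+\alpha}2\Big).
\]

If $\alpha=-1$, we use the first bound in \eqref{eq:dominate} for $s<1$ and the second for $s>1$ to get
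\[
 \Big|Z_{g,-1}(t)-\int_{\sqrt t}^\infty\frac{F(r)}{r}\dd r\Big|\lesssim\int_0^1s\dd s+\int_1^\infty\frac{e^{-cs^2}}{s}\dd s\lesssim1 .
\]
The function $F$ is bounded and vanishes on $[1,\infty)$, and by \eqref{eq:limits} it tends to $I$ at $0$. For $t<1$, the substitution $r=t^{\theta/2}$ and bounded convergence give
\[
 \int_{\sqrt t}^\infty\frac{F(r)}{r}\dd r=-\frac{\log t}{2}\int_0^1F(t^{\theta/2})\dd\theta=-\frac{\log t}{2}\,\big(I+o(1)\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Since $\dO$ is bounded, it suffices to treat $\alpha=-3$. Let $\psi\geq0$ be a normalized eigenfunction for the lowest eigenvalue $\lambda_1>0$ of $-\Delta$. The eigenfunction expansion gives $p_\Omega(x,x;t)\geq e^{-\lambda_1t}\psi(x)^2$. Suppose that $Z_{1,-3}(t)<\infty$ for some $t$. Then $\psi^2\dO^{-3}$ is integrable, so $\int_{\{\dO<2r\}}\psi^2\dd x=o(r^3)$ as $r\to0$.

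Let $\Omega(r)=\{x\in\Omega\mid\dO(x)<r\}$ and $\eta=\min\big(1,\max(0,2-\dO/r)\big)$. Testing $-\Delta\psi=\lambda_1\psi$ with $\eta^2\psi$, we find
\[
 \int_{\Omega(r)}|\nabla\psi|^2\dd x\leq\int_\Omega|\nabla(\eta\psi)|^2\dd x=\int_\Omega\big(\lambda_1\eta^2+|\nabla\eta|^2\big)\psi^2\dd x=o(r).
\]
A finite cover of $\partial\Omega$ by boundary boxes and \eqref{eq:dist} show that $|\Omega(r)|\lesssim r$. Testing the equation with $\min(1,\dO/r)\in H_0^1(\Omega)$ therefore gives
\[
 \lambda_1\int_\Omega\psi\,\min(1,\dO/r)\dd x\leq\frac{|\Omega(r)|^{1/2}}{r}\Big(\int_{\Omega(r)}|\nabla\psi|^2\dd x\Big)^{1/2}=o(1).
\]
This is a contradiction, because the left-hand side tends to $\lambda_1\int_\Omega\psi\dd x>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdBHardy} M.~van den Berg, \emph{Hardy inequality and weighted heat trace}, Potential Anal. 30 (2009), 201--209.

\bibitem{BGKS} M.~van den Berg, P.~Gilkey, K.~Kirsten and R.~Seeley, \emph{Heat trace asymptotics with singular weight functions}, Comm. Anal. Geom. 17 (2009), 529--563.

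\bibitem{BC} J.~Brossard and R.~Carmona, \emph{Can one hear the dimension of a fractal?}, Comm. Math. Phys. 104 (1986), 103--122.

\bibitem{Brown} R.~M.~Brown, \emph{The trace of the heat kernel in Lipschitz domains}, Trans. Amer. Math. Soc. 339 (1993), 889--900.

\bibitem{Dahlberg} B.~E.~J.~Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288.

\bibitem{DaviesBook} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DaviesHardy} E.~B.~Davies, \emph{The Hardy constant}, Quart. J. Math. Oxford (2) 46 (1995), 417--431.

\bibitem{DaviesSharp} E.~B.~Davies, \emph{Sharp boundary estimates for elliptic operators}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 165--178.

\bibitem{FL} R.~L.~Frank and S.~Larson, \emph{Uniform bounds for Neumann heat kernels and their traces in convex sets}, arXiv:2601.07341 (2026).

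\bibitem{Kersten} L.~Kersten, \emph{Weighted heat traces of the Dirichlet Laplacian on Lipschitz domains}, arXiv:2609.16746 (2026).

\bibitem{KR} M.~Kiderlen and J.~Rataj, \emph{On infinitesimal increase of volumes of morphological transforms}, Mathematika 53 (2006), 103--127.

\bibitem{Savare} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{SS} G.~Savar\'e and G.~Schimperna, \emph{Domain perturbations and estimates for the solutions of second order elliptic equations}, J. Math. Pures Appl. 81 (2002), 1071--1112.

\bibitem{Simon} B.~Simon, \emph{Classical boundary conditions as a technical tool in modern mathematical physics}, Adv. Math. 30 (1978), 268--281.

\bibitem{Sznitman} A.-S.~Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.

\end{thebibliography}

\end{document}
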